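\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Branch}{Branch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Families with infants: a short proof by branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovnev, Kulikov, and Mihajlin showed that a partition problem on $n$ elements with a $(p,q)$-system of families with infants can be solved in time and space $O^*(2^n(1-2^{-q})^p2^q)$. Their proof rests on an arithmetic encoding of sets and on the fast Fourier transform. We give a short elementary proof. The algorithm is a three-line inclusion-exclusion recursion, and its analysis multiplies the number of calls at a given depth by the size of one call.

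The same recursion yields the polynomial space, weighted, and covering versions of the theorem, as well as its later extension to polynomials. In polynomial space it is also faster: the factor $(1-2^{-q})^p$ improves to $(1-2^{1-q})^p$.
\end{abstract}

\section{Introduction}

In a partition problem one has to split an $n$-element set into $k$ parts, each taken from a prescribed collection. Graph coloring and the domatic number problem are standard examples. Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK2009} solved such problems in time $O^*(2^n)$ by inclusion-exclusion.

Golovnev, Kulikov, and Mihajlin~\cite{GKM2013} found a general condition under which this bound can be beaten. Suppose that the ground set contains $p$ disjoint \emph{families} of size at most $q$, each with a distinguished \emph{infant}, and that no allowed part contains an infant without another member of its family. Their main theorem says that the running time then drops to $O^*(2^n(1-2^{-q})^p2^q)$. They applied it to coloring, the traveling salesman problem, and counting perfect matchings in graphs of bounded average degree.

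The proof in~\cite{GKM2013} writes a set as a $p\times q$ matrix and records four numerical statistics of this matrix. An argument about digit sums in bases $2^q-1$ and $2$ shows that the statistics recognize partitions. A Kronecker substitution then turns six variables into one, and the fast Fourier transform finishes the job. The journal version~\cite{GKM2016} uses the same encoding, and we know of no other proof of the general theorem.

We show that no encoding is needed. Informally, we run inclusion-exclusion one element at a time, family after family, taking each infant last. A family that is already processed makes the branches fewer: if all relatives of an infant have been excluded, then the infant cannot be covered and we stop. A family that is not yet processed makes each branch cheaper: its infant never appears alone, so fewer sets have to be stored. Either way the family saves a factor of $1-2^{-q}$, and at any moment all families but one are of these two kinds.

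The ingredients are known. Extracting terms of a polynomial by finite differences, and skipping groups of zero terms, is the method of Bax and Franklin~\cite{BF1997}. Inclusion-exclusion is used as a branching rule by van Rooij, Nederlof, and van Dijk~\cite{RND2009}. Telling partitions from covers by their total size comes from~\cite{BHKK2007,BHK2009}. Collecting like terms after each substitution amounts to running Yates's algorithm~\cite{Y1937} depth first, and time $O^*(2^n)$ with space nearly linear in the input is known from~\cite{BHKK2011}. What we add is the order of branching and the two-sided count just described.

The closest earlier arguments also omit terms of an inclusion-exclusion sum. Bj\"orklund et al.\ do this for the traveling salesman problem in graphs of bounded degree~\cite{BHKK2008} and, for general partition problems, in their trimmed M\"obius inversion~\cite{BHKK2010}. The cost of the latter is the number of supersets of allowed parts. This does not give the theorem, since a single allowed singleton already has $2^{n-1}$ supersets. Zamir~\cite{Z2021} uses a trimmed transform to color, in time $O^*(2^n(1-2^{-q})^p)$, a graph with $p$ disjoint closed neighborhoods of size at most $q$. His argument is specific to coloring.

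\section{Notation}

The ground set is $V=\{1,\dots,n\}$. The $O^*$ notation hides factors polynomial in $n$ and, when weights or coefficients are part of the input, in their bit length. A polynomial is stored as the list of its non-zero terms, with like terms collected. For an integer $q\ge2$ we put
\[
\gamma=1-2^{-q},\qquad \delta=1-2^{1-q},\qquad\text{so that}\quad \tfrac12\le\delta<\gamma<1\,.
\]

Let $t$ be a formal variable. For a polynomial $P$ in $x_1,\dots,x_n$ and a string $s\in\{0,t\}^m$, we write $P^s$ for the result of substituting $s_1,\dots,s_m$ for $x_1,\dots,x_m$. The two extensions of $s$ by one symbol are $s0$ and $st$, and $\lambda$ is the empty string.

\section{Partition problems}

Both definitions below are from~\cite{GKM2013}.

\begin{definition}
Let $1\le k\le n$ and $\mathcal F=(\mathcal F_1,\dots,\mathcal F_k)$, where $\mathcal F_j\subseteq2^V$. A \emph{solution} of the \emph{$(V,k,\mathcal F)$-partition problem} is a tuple $(F_1,\dots,F_k)\in\mathcal F_1\times\dots\times\mathcal F_k$ of pairwise disjoint sets with union~$V$. In the \emph{covering problem} the sets may overlap.
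\end{definition}

\begin{definition}
A \emph{$(p,q)$-system of families with infants} for such a problem consists of pairwise disjoint sets $R_1,\dots,R_p\subseteq V$ of size at most $q$ (the \emph{families}) and elements $r_i\in R_i$ (the \emph{infants}) such that
\begin{equation}\label{eq:infants}
F\cap R_i\ne\{r_i\}\quad\text{for } i=1,\dots,p
\end{equation}
whenever $F\in\mathcal F_1\cup\dots\cup\mathcal F_k$. The other elements of $R_i$ are the \emph{relatives} of $r_i$.
\end{definition}

The original definition also requires $pq\le n$, which we do not need. We assume $q\ge2$, since an infant without relatives lies in no allowed set and then there are no solutions.

The system is part of the input, and the collections $\mathcal F_j$ are given as lists. At most $2^n\gamma^p$ sets satisfy~\eqref{eq:infants}, and they can be generated family by family. So polynomial time membership tests would serve as well as lists.

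\begin{theorem}\label{thm:main}
Given a $(p,q)$-system of families with infants for a $(V,k,\mathcal F)$-partition problem, one can count the solutions in time and space
\[
O^*\left(2^n\left(\frac{2^q-1}{2^q}\right)^p\right).
\]
In fact, space $O^*(1+|\mathcal F_1|+\dots+|\mathcal F_k|)$ suffices.
\end{theorem}

This is Theorem~2 of~\cite{GKM2013} without its factor $2^q$. For $p=0$ it gives the general bound $O^*(2^n)$. For $q=O(1)$ and $p=\Omega(n)$ it gives $O^*((2-\varepsilon)^n)$ with a constant $\varepsilon>0$.

\begin{remark}
If a solution exists, $kn$ further runs find one. For each $j$ and $v$ in turn, restrict $\mathcal F_j$ to the sets containing $v$ if this leaves a solution, and to the sets avoiding $v$ otherwise. Such restrictions preserve~\eqref{eq:infants}.
\end{remark}

The next three statements contain the variants given in Theorems~3--5 of~\cite{GKM2013}. The first of them has $2^q-2$ where the original has $2^q-1$.

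\begin{theorem}\label{thm:space}
If in Theorem~\ref{thm:main} each $\mathcal F_j$ is given by an algorithm that lists it in time $T$ and polynomial space, then the solutions can be counted in polynomial space and time
\[
O^*\left(T\cdot2^n\left(\frac{2^q-2}{2^q}\right)^p\right).
\]
\end{theorem}

\begin{theorem}\label{thm:weighted}
Let each set in each $\mathcal F_j$ come with a weight from $\{0,\dots,W\}$, where $W\ge1$. The least total weight of a solution can be found within $W$ times the time and space bounds of Theorem~\ref{thm:main}. In the setting of Theorem~\ref{thm:space}, it can be found within $W$ times the time bound and in space $\poly(n,\log W)$.
\end{theorem}

\begin{theorem}\label{thm:cover}
The bounds of Theorems~\ref{thm:main}--\ref{thm:weighted} also apply when the parts are allowed to overlap.
\end{theorem}

The journal version states the main theorem for polynomials~\cite[Theorem~4 in the arXiv text]{GKM2016}. We obtain this form too. Call a polynomial \emph{admissible} if, for each of its monomials, the set $F=\{v\colon x_v\text{ occurs in the monomial}\}$ satisfies~\eqref{eq:infants}.

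\begin{theorem}\label{thm:poly}
Let $P_1,\dots,P_k$, $k\le n$, be admissible polynomials in $x_1,\dots,x_n,z$ with coefficients from $\{0,\dots,C\}$, of degree at most $n$ in each $x_v$ and at most $W$ in $z$, where $C,W\ge1$. The least $w$ for which $x_1\cdots x_nz^w$ occurs in $P_1\cdots P_k$, if there is one, can be found
\begin{enumerate}
\item in time and space $O^*(W2^n\gamma^p)$, when the $P_j$ are multilinear in $x_1,\dots,x_n$ and given as lists;
\item in time $O^*(W2^n\delta^p)$ and polynomial space, when the $P_j$ can be evaluated modulo a given prime in polynomial time.
\end{enumerate}
\end{theorem}

The graph algorithms of~\cite{GKM2013,GKM2016} use these theorems as black boxes, and we do not repeat those reductions.

\section{Solving partition problems}

\subsection{Proof of Theorem~\ref{thm:main}}

Renumber $V$ so that \emph{every family is an interval whose last element is its infant}. Given polynomials $P_1,\dots,P_k$ and a string $s\in\{0,t\}^m$, the procedure $\Branch(s)$ works as follows.
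\begin{enumerate}
\item If $m=n$, return $P_1^s\cdots P_k^s$.
\item If $m+1$ is an infant and $s_u=0$ for all its relatives $u$, return $0$.
\item Otherwise, return $\Branch(st)-\Branch(s0)$.
\end{enumerate}

\begin{lemma}\label{lm:branch}
Let $P_1,\dots,P_k$ be admissible polynomials in $x_1,\dots,x_n$ over a commutative ring, and let $\Pi=P_1\cdots P_k$. Then $\Branch(s)$ is obtained from $\Pi^s$ by keeping the terms divisible by $x_{m+1}\cdots x_n$ and replacing every variable by $t$. In particular, the coefficient of $t^n$ in $\Branch(\lambda)$ equals the coefficient of $x_1\cdots x_n$ in $\Pi$.
\end{lemma}

\begin{proof}
We use downward induction on $m$. The case $m=n$ is step~1. In step~2, by admissibility, $s$ turns into zero every term of every $P_j$ that contains $x_{m+1}$. Thus $x_{m+1}$ does not occur in $\Pi^s$, and $0$ is the right answer. For step~3, note that $\Pi^{st}-\Pi^{s0}$ consists of the terms of $\Pi^s$ divisible by $x_{m+1}$, with $x_{m+1}$ replaced by $t$. The claim follows from the induction hypothesis by linearity. Finally, the only monomial of degree $n$ divisible by $x_1\cdots x_n$ is $x_1\cdots x_n$ itself.
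\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomials
\[
P_j=\sum_{F\in\mathcal F_j}\ \prod_{v\in F}x_v
\]
are admissible, and the coefficient of $x_1\cdots x_n$ in their product is the number of solutions. By Lemma~\ref{lm:branch} it suffices to run $\Branch(\lambda)$.

Each call holds the lists $P_1^s,\dots,P_k^s$. It prepares the lists of a child by substituting for one variable and collecting like terms by sorting. All coefficients are at most $2^{kn}$, and the returned values are polynomials in $t$ of degree at most $kn$. So, up to a polynomial factor, a call costs one plus the length of its lists.

Fix a depth $m$. Suppose that $a$ families lie inside $\{1,\dots,m\}$ and $b$ families lie inside $\{m+1,\dots,n\}$. Since the families are disjoint intervals, $a+b\ge p-1$.

\emph{There are few calls.} Because of step~2, the string $s$ of a call at depth $m$ is not identically zero on the relatives in any of the first $a$ families. Each of these disjoint sets of relatives has size at most $q-1$. Hence the number of calls at depth $m$ is at most
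\begin{equation}\label{eq:calls}
2^m\delta^a\le2^m\gamma^a\,.
\end{equation}

\emph{The lists are short.} A monomial of $P_j^s$ has the form $t^e\prod_{v\in S}x_v$, where $0\le e\le n$ and $S=F\cap\{m+1,\dots,n\}$ for some $F\in\mathcal F_j$. For each of the last $b$ families, \eqref{eq:infants} forbids one of the at most $2^q$ values of $S\cap R_i$. Hence the length of a list is at most
\begin{equation}\label{eq:lists}
(n+1)\,2^{n-m}\gamma^b\,.
\end{equation}

Multiplying~\eqref{eq:calls} by~\eqref{eq:lists}, we see that each of the $n+1$ depths costs $O^*(2^n\gamma^{p-1})$, which is $O^*(2^n\gamma^p)$ because $\gamma\ge1/2$. As for space, at most $n+1$ calls are active at once, substitution never makes a list longer, and the initial lists have length $|\mathcal F_j|\le2^n\gamma^p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:space}--\ref{thm:poly}}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
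Run the same procedure without storing any lists. In step~1, compute $P_j^s$ by going through $\mathcal F_j$ and adding $t^{|F|}$ for each $F\subseteq\{v\colon s_v=t\}$. A call now takes time $O^*(T)$ and polynomial space. At depth $m$ there remain $p-a$ unprocessed infants, so $p-a\le n-m$. As $\delta\ge1/2$, the number of calls at this depth is at most $2^m\delta^a\le2^n\delta^p$ by~\eqref{eq:calls}.
\end{proof}

To handle weights in space polynomial in $\log W$ we need a standard fact that has nothing to do with infants. The idea is due to Lokshtanov and Nederlof~\cite{LN2010}; the use of primes and prefix sums follows~\cite{GKM2016}.

\begin{lemma}\label{lm:least}
Let $h(z)=h_0+\dots+h_Dz^D$, $D\ge1$, have non-negative integer coefficients with sum less than $2^B$. One can find the least $w$ with $h_w\ne0$, or detect that $h=0$, by $D\poly(B,\log D)$ evaluations of $h$ modulo primes $\ell$ with $D+1<\ell=O(D+B^2)$. The remaining work takes time $D\poly(B,\log D)$ and space $\poly(B,\log D)$.
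\end{lemma}

\begin{proof}
In the field $\mathbb F_\ell$, the sum $\sum_{c\ne0}c^e$ equals $-1$ for $e=0$ and equals $0$ for $0<|e|<\ell-1$. Thus for $0\le w\le D$ we have, in $\mathbb F_\ell$,
\[
h_0+\dots+h_w=-\sum_{c\ne0}h(c)\,(1+c^{-1}+\dots+c^{-w})\,,
\]
where the geometric sum is computed from its closed form. The integer $h_0+\dots+h_w$ is less than $2^B$, so it is zero iff it vanishes modulo $B$ distinct primes. The first $B$ primes above $D+1$ are $O(D+B^2)$ by Chebyshev's bounds, and they are found by testing consecutive integers with a polynomial time primality test~\cite{AKS2004}. Binary search on $w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Multiply the monomial of each set of weight $w$ by $z^w$. By Lemma~\ref{lm:branch} over $\mathbb Z[z]$, the coefficient of $t^n$ in $\Branch(\lambda)$ is $h(z)=\sum_wh_wz^w$, where $h_w$ is the number of solutions of total weight $w$.

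In the setting of Theorem~\ref{thm:main}, keep $z$ as a formal variable. The bound~\eqref{eq:lists} grows by a factor of $W+1$, and the returned values have size $O^*(W)$. Step~1 needs $\poly(n)$ products of integer polynomials in $z$ of degree at most $kW$, and each takes time $O^*(W)$ by fast multiplication~\cite{SS1971}.

In the setting of Theorem~\ref{thm:space}, running the algorithm over $\mathbb F_\ell$ with $z=c$ gives $h(c)\bmod\ell$. Apply Lemma~\ref{lm:least} with $D=kW$ and $B=kn+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A tuple covers $V$ iff the product of its monomials is divisible by $x_1\cdots x_n$. By Lemma~\ref{lm:branch}, it suffices to take the value of $\Branch(\lambda)$ at $t=1$ instead of its coefficient of $t^n$ in the proofs above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $h(z)$ be the coefficient of $x_1\cdots x_n$ in $P_1\cdots P_k$. Both $h(1)$ and all coefficients met by the procedure are at most $(C(n+1)^n(W+1))^k$, so they have $B=O^*(1)$ bits. In the first case the monomials have the same form as in the proof of Theorem~\ref{thm:weighted}, and that proof applies unchanged.

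In the second case, use Lemma~\ref{lm:least} with $D=n^2W$. To compute $h(c)\bmod\ell$, run the procedure over $\mathbb F_\ell$ with $z=c$ and without lists. In step~1, each $P_j^s$ is a polynomial in $t$ of degree at most $n^2<\ell$, and we interpolate it from $n^2+1$ values. A call takes polynomial time, and there are $O^*(2^n\delta^p)$ calls, as in the proof of Theorem~\ref{thm:space}.
\end{proof}

\section{Further directions}

When all families have size $q$, exactly $2^n\gamma^p$ sets satisfy~\eqref{eq:infants}. The bound of Theorem~\ref{thm:main} is then, up to a polynomial factor, the length of the longest possible input. The recursion, however, makes only $O^*(2^n\delta^p)$ calls. We do not know whether lists of total length $L$ can always be handled in time $O^*(L+2^n\delta^p)$.

\end{document}
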